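\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Adding points to configurations on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a point can be added continuously to every ordered configuration of $n\geq3$ points on a finite connected graph, completing work of Bauman in this range. If the graph has two independent cycles, this is possible exactly when some vertex lies in at least $n$ blocks containing cycles. For unordered configurations, we show that $m$ points can be added if and only if $n-\chi$ divides $m$, provided that the graph is not an interval and that $n$ reaches an explicit threshold, which is $3$ for $2$-connected graphs. For two points, the problem detects planarity of $3$-connected graphs. The obstructions come from a Lefschetz formula whose terms are computed by edge stabilization.
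\end{abstract}

\maketitle

\section{Introduction}

Given $n$ distinct points in a space, can one choose a further point, continuously and always distinct from the others? For $n=1$, this asks for a self-map without fixed points. For larger $n$, the question has been studied on surfaces and balls; see Gon\c{c}alves--Guaschi \cite{GG}, Chen \cite{Chen}, Chen--Salter \cite{CS}, and Chen--Gadish--Lanier \cite{CGL}. This paper concerns graphs. For a finite connected graph $\Gamma$ with at least one edge, we write
\[
F_n(\Gamma)=\{(x_1,\dots,x_n)\in\Gamma^n : x_i\neq x_j\text{ for }i\neq j\},\qquad B_n(\Gamma)=F_n(\Gamma)/\Sigma_n
\]
for its ordered and unordered configuration spaces. We write $b$ for its first Betti number and $\chi=1-b$ for its Euler characteristic.

\subsection{The section problem}
Bauman \cite{Bauman} asked when the forgetful map $F_{n+1}(\Gamma)\to F_n(\Gamma)$ has a section. He showed that it has one if $b=0$ and $n\geq2$, or if $b=1$, and that it has none if $n>b\geq2$. He also showed that in the remaining range the answer depends on more than the homotopy type of $\Gamma$.

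The missing invariant is the following. For a vertex $v$, let $\nu(v)$ be the number of components of $\Gamma\setminus\{v\}$ that contain at least two half-edges at $v$. Equivalently, $\nu(v)$ counts the blocks at $v$ that contain a cycle. Set $\nu(\Gamma)=\max_v\nu(v)$.

\begin{theorem}\label{thm:one}
For $n\geq3$, the map $F_{n+1}(\Gamma)\to F_n(\Gamma)$ has a section if and only if $b\leq1$ or $n\leq\nu(\Gamma)$.
\end{theorem}

In particular, a $2$-connected graph other than the circle admits no section for any $n\geq3$, however large its Betti number.

\subsection{Divisibility}
We say that \emph{$m$ points can be added to $B_n(\Gamma)$} if there is a continuous map $s\colon B_n(\Gamma)\to B_m(\Gamma)$ with $s(x)\cap x=\varnothing$ for all $x$. Let $N(\Gamma)$ be the least integer that is at least $\nu(\Gamma)+2$, and at least $\nu(v)+\nu(w)+2$ for every bridge with endpoints $v$ and $w$. Thus $N(\Gamma)\leq b+2$ always, and $N(\Gamma)=3$ if $\Gamma$ is $2$-connected.

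\begin{theorem}\label{thm:many}
Suppose that $\Gamma$ is not an interval and that $n\geq N(\Gamma)$. Then $m$ points can be added to $B_n(\Gamma)$ if and only if $n-\chi$ divides $m$.
\end{theorem}

The divisibility is necessary even if the new points are allowed to collide with one another. Combining the two theorems answers the unordered version of Bauman's question.

\begin{corollary}\label{cor:unordered}
For $n\geq3$, one point can be added to $B_n(\Gamma)$ if and only if $\Gamma$ is an interval or $n\leq\nu(\Gamma)$.
\end{corollary}

\subsection{Planarity}
Both theorems fail for two points on a $2$-connected graph, and the failure has a geometric source.

\begin{theorem}\label{thm:two}
If $\Gamma$ is planar, then $F_3(\Gamma)\to F_2(\Gamma)$ has a section. If $\Gamma$ is a $3$-connected simple graph, the converse holds.
\end{theorem}

The only part of Bauman's problem that we leave open is the case $n=2$ for non-planar graphs that are not $3$-connected.

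\subsection{Techniques and previous work}
For closed orientable surfaces of positive genus and $n\geq2$, Makri \cite{Makri} showed that divisibility of $m$ by $n-\chi$ is necessary. On a surface the forgetful map is a fibration, and one studies the splitting of a sequence of braid groups. That approach is unavailable here. The forgetful map of a graph is not a fibration, and it has a section up to homotopy as soon as there is a vertex of valence at least $3$ \cite[Proposition 5.6]{LRM}.

Instead, we fix all but one of the given points and count the new points by a Lefschetz formula, a version for graphs with ends of Maxwell's theorem on symmetric products \cite{Maxwell}. We evaluate the resulting trace using the edge stabilization of An, Drummond-Cole, and Knudsen \cite{ADK20}. This is an action of the polynomial ring on the edges on the homology of the spaces $B_k(\Gamma)$. Their stabilization maps pass to midpoints between consecutive points on an edge, and our construction of $n-\chi$ new points applies this device to all edges at once. The constructions for $b\leq1$ are due to Bauman, whose examples in \cite[\S7]{Bauman} should be compared with Proposition \ref{prop:hide}. Theorem \ref{thm:two} uses the computation of $H_1(B_2(\Gamma))$ by Ko--Park \cite{KP}.

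\subsection{Questions}
\begin{enumerate}
\item Which non-planar graphs admit a section for $n=2$? Some do, such as two copies of $K_5$ glued at a vertex (Proposition \ref{prop:hide}).
\item Which numbers of points can be added to $B_n(\Gamma)$ when $\nu(\Gamma)<n<N(\Gamma)$?
\item Are the sections in Theorem \ref{thm:many} determined, up to homotopy through sections, by a finite amount of local data at the vertices?
\end{enumerate}

\subsection{Linear outline}
Section \ref{sec:constructions} contains all of the constructions. Section \ref{sec:flux} derives linear relations satisfied by any way of adding points to unordered configurations. We solve these relations in Section \ref{sec:divisibility}, proving Theorems \ref{thm:many} and \ref{thm:two}. In Section \ref{sec:one}, we combine them with integrality constraints to prove Theorem \ref{thm:one}.

\subsection{Conventions}
Loops and multiple edges are allowed. We suppress vertices of valence $2$, except for a single vertex on the circle. A vertex is \emph{essential} if its valence is at least $3$. We write $V$ and $E$ for the sets of vertices and edges, and $e(h)$ for the edge of a half-edge $h$. The given points are called \emph{particles}, and the added points \emph{markers}.

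Two edges belong to the same \emph{block} if they are equal or lie on a common cycle. A block $\Lambda$ is either a \emph{bridge}, meaning a single edge on no cycle, or is \emph{cyclic}. Its first Betti number is $b_\Lambda$, and $H_1(\Gamma)=\bigoplus_\Lambda H_1(\Lambda)$. The components of $\Gamma\setminus\{v\}$ are the \emph{branches} at $v$. They correspond to the blocks containing $v$; we write $D(v,\Lambda)$ for the branch of $\Lambda$, and call it cyclic if $\Lambda$ is. If $k_v$ is the number of blocks at $v$, then
\begin{equation}\label{eq:tree}
\sum_v(k_v-1)=\#\{\text{blocks}\}-1.
\end{equation}

For a connected open subset $X\subseteq\Gamma$, the space $B_k(X)$ is connected, and $F_k(X)$ is connected if $X$ contains an essential vertex \cite{Abrams}. We use these facts without comment.

\section{Constructions}\label{sec:constructions}

This section proves the existence halves of the three theorems. We give every edge length $1$. For a configuration $x$, let $\delta=\delta(x)$ be one third of the minimum of $1$ and the distances between distinct particles. At most one particle lies within distance $\delta$ of any vertex.

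\subsection{Filling intervals}
The \emph{intervals} of $x$ are the components of $\Gamma\setminus(V\cup x)$. We will put markers in all intervals but one for each vacant vertex.

\begin{definition}
A \emph{pointer field} assigns to each vertex $v$ a half-edge $h_v(x)$ at $v$, defined and locally constant on $\{x\in B_n(\Gamma):v\notin x\}$. We require that no edge whose closure is free of particles has both of its half-edges chosen.
\end{definition}

\begin{lemma}\label{lem:pointer}
Pointer fields exist for every $n\geq1$.
\end{lemma}
\begin{proof}
If $b\geq1$, choose a connected spanning subgraph with one cycle. Orient the cycle consistently and its other edges toward the cycle. Let $h_v$ be the unique outgoing half-edge at $v$.

If $\Gamma$ is a tree, choose a root. At each vertex, order the branches not containing the root. Let $h_v(x)$ point into the first of these that contains a particle, and toward the root if there is none. If $w$ points toward its parent $v$, and the closed edge $vw$ is free of particles, then the branch at $v$ containing $w$ is empty. So $v$ does not point toward $w$.
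\end{proof}

\begin{proposition}\label{prop:fill}
For all $n,a\geq1$, one can add $a(n-\chi)$ points to $B_n(\Gamma)$.
\end{proposition}
\begin{proof}
Fix a pointer field. Each vacant vertex points into an interval, and no interval is pointed into twice. Call the remaining intervals \emph{free}. If $j$ particles lie at vertices, the number of free intervals is $(|E|+n-j)-(|V|-j)=n-\chi$.

In each free interval, place $a$ markers dividing it into equal parts, with one exception. Suppose that a free interval $I$ has length $t<\delta$ and joins a particle to a vacant vertex $v$. Let $J$ be the interval into which $v$ points, and let $\ell$ be its length. Parametrize $I\cup\{v\}\cup J$ by arc length from the particle, and place the markers of $I$ at
\[
\frac t\delta\cdot\frac{it}{a+1}+\Big(1-\frac t\delta\Big)\Big(t+\frac{i\ell}{a+1}\Big),\qquad 1\leq i\leq a.
\]
These numbers increase strictly with $i$ and lie in $(0,t+\ell)$. Different free intervals use disjoint subsets of $\Gamma\setminus x$, so all markers are distinct from each other and from the particles.

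The two rules agree when $t=\delta$, so it remains to check continuity as a particle reaches a vertex $v$ and the interval $I$ between them disappears. If $v$ points into $I$, then $I$ carries no markers, and no other interval changes its status. Otherwise, $J$ is the only interval that becomes free in the limit, and the markers of $I$ converge to the points dividing $J$ equally. In the limit $J$ is not exceptional, since it is a whole edge or joins two particles.
\end{proof}

\subsection{A single marker}
If $\Gamma$ is a tree and $n\geq2$, a section of the forgetful map is obtained by placing a marker at distance $\delta$ from $x_1$ in the direction of $x_2$. If $b=1$, move a distance $\delta$ from $x_1$ along the orientation in the proof of Lemma \ref{lem:pointer}. We need two further constructions.

\begin{proposition}\label{prop:hide}
If $n\leq\nu(\Gamma)$, then one point can be added to $B_n(\Gamma)$, and hence to $F_n(\Gamma)$.
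\end{proposition}
\begin{proof}
Choose $v$ with $\nu(v)\geq n$, and order its cyclic branches. In the closure of each such branch $D$, choose a cycle through $v$, and let $q_D$ be the point of this cycle opposite $v$.

If every particle is at distance at least $\delta$ from $v$, place the marker at $v$. Otherwise, exactly one particle is at a distance $t<\delta$. Let $D$ be the first cyclic branch containing none of the other $n-1$ particles. Of the two arcs of the chosen cycle from $v$ to $q_D$, take the first whose interior misses the nearby particle. Place the marker at the fraction $1-t/\delta$ of the way along it.

The choice of $D$ is locally constant, and so is the choice of arc while $t>0$. When $t=0$, either arc gives $q_D$. The marker tends to $v$ as $t\to\delta$, so this rule is continuous.
\end{proof}

\begin{proposition}\label{prop:planar}
If $\Gamma$ is planar, then $F_3(\Gamma)\to F_2(\Gamma)$ has a section.
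\end{proposition}
\begin{proof}
Trees have been treated. Otherwise, draw a cyclic block in the unit disc so that its outer cycle is the boundary circle. Each of its vertices meets an inner face, in which we draw the rest of the graph attached at that vertex.

As in the proof of Brouwer's theorem, let $r(x)$ be the point at which the ray from $x_2$ through $x_1$ leaves the disc. Let $f(x)\in\Gamma$ be obtained by rotating $r(x)$ through the angle $|x_1-x_2|/2$. Since $|r(x)-x_2|\geq|x_1-x_2|$, we have $f(x)\neq x_2$. If $x_1$ is interior to the disc, then $f(x)\neq x_1$. If $x_1$ is on the boundary, then $r(x)=x_1$, and again $f(x)\neq x_1$.
\end{proof}

\begin{remark}
The points $f(x_1,x_2)$ and $f(x_2,x_1)$ are distinct, so two points can be added to $B_2(\Gamma)$. Hence the threshold in Theorem \ref{thm:many} is sharp for every $2$-connected planar graph with $b\geq2$.
\end{remark}

\section{Flux and counting}\label{sec:flux}

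We now turn to obstructions. The goal of this section is Proposition \ref{prop:count}, which describes how markers are distributed among the branches at an occupied vertex.

\subsection{Markings}
\begin{definition}
An \emph{$m$-marking} is a continuous map $s\colon F_n(\Gamma)\to\Gamma^m/\Sigma_m$ such that no point of $s(x)$ is a particle of $x$. It is \emph{symmetric} if it factors through $B_n(\Gamma)$.
\end{definition}

Markers are counted with multiplicity. They cannot pass particles. So if some particles are held fixed, the number of markers in each component of their complement is constant as the others move.

A \emph{gap} is an open arc in an edge that contains no particle and whose ends are two distinct particles. The number of markers in a gap is constant as long as the gap persists. If $s$ is symmetric and $e$ is not a bridge, then all gaps in $e$ contain the same number $\eps_e$ of markers. Indeed, the complement of a closed arc in the interior of $e$ is connected, so the other particles can be rearranged freely.

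Along a path of configurations, the markers trace out $m$ paths in $\Gamma$. Along a loop, the sum of these paths is a $1$-cycle. Its pairing with a map $u\colon\Gamma\to\mathbb R/\Z$ is the degree of the loop obtained by summing $u$ over the markers. We therefore obtain a homomorphism
\[
\Phi\colon H_1(F_n(\Gamma))\longrightarrow H_1(\Gamma)\subseteq\Z^E,
\]
which is defined on $H_1(B_n(\Gamma))$ if $s$ is symmetric. The coefficient $\Phi_e$ of an oriented edge $e$ is the \emph{flux} through $e$. It is the signed number of markers crossing any chosen interior point of $e$. In particular, it vanishes on a loop during which a particle rests in the interior of $e$.

\subsection{Edge stabilization}
We recall what is needed from \cite[Definition 2.4, Theorem 2.10, and Definition 2.11]{ADK20}. Each edge $e$ determines a map $B_k(\Gamma)\to B_{k+1}(\Gamma)$ that increases the number of particles on $e$. On a family of configurations avoiding the middle of $e$, it adds a stationary particle there. These maps make $\bigoplus_kH_*(B_k(\Gamma))$ a $\Z[E]$-module, naturally isomorphic to the homology of the reduced \'Swi\k{a}tkowski complex
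\[
\Z[E]\otimes\bigotimes_{v\in V}\widetilde S(v),\qquad\partial(h-h')=e(h)-e(h').
\]
Here $\widetilde S(v)$ is spanned by a unit in degree $0$ and the differences of half-edges at $v$ in degree $1$.

The class $[C]$ of one particle traversing a cycle $C$ is represented by $c=\sum_{v\in C}(h_v^+-h_v^-)$, where $h_v^\pm$ are the outgoing and incoming half-edges of $C$ at $v$. Three half-edges $h_1,h_2,h_3$ at a vertex, with edges $e_i$, determine a \emph{star class}, in which two particles change places near the vertex. It is represented by
\[
e_1(h_2-h_3)+e_2(h_3-h_1)+e_3(h_1-h_2).
\]

Throughout the rest of this section, a symmetric marking is assumed to satisfy the following hypothesis.
\begin{equation}\label{eq:hyp}
\text{Either $n\geq3$, or $n=2$ and $\Phi$ vanishes on star classes.}
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $s$ be a symmetric marking and $\Lambda$ a cyclic block. Then $\eps_e$ takes the same value $\eps_\Lambda$ on all edges of $\Lambda$. If one particle traverses a cycle $C\subseteq\Lambda$ while the others rest on edges of $\Lambda$ outside $C$, then the flux through each edge of $C$ is $\eps_\Lambda$.
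\end{lemma}
\begin{proof}
There is nothing to prove if $\Lambda$ is a loop. Otherwise, write $\Phi_\Lambda$ for the component of $\Phi$ in $H_1(\Lambda)$. All monomials below are in the edges of $\Lambda$.

Let $\alpha$ be a star class on three half-edges of $\Lambda$ at a vertex $w$, and let $\mu$ be a monomial of degree $n-2$. We claim that $\Phi_\Lambda(\mu\alpha)=0$. For $n=2$ this is \eqref{eq:hyp}. For $n\geq3$, the class $\mu\alpha$ has a stationary particle in the branch $D(w,\Lambda)$. The stationary particles can be moved to any given edge of $\Lambda$ without disturbing the star, so the flux through that edge vanishes.

Next we use the $Q$-relation of \cite{ADK19}, whose derivation is short. If $h$ and $h'$ are half-edges at a vertex outside $C$, then $(e(h)-e(h'))c=\partial((h-h')c)$. If $w\in C$, let $h_1=h_w^+$ and $h_2=h_w^-$, let $h_3$ be any half-edge of $\Lambda$ at $w$, and put $c'=c-(h_1-h_2)$. Then
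\[
(e_3-e_1)c-\partial\big((h_3-h_1)c'\big)=e_1(h_2-h_3)+e_2(h_3-h_1)+e_3(h_1-h_2),
\]
which is zero or represents a star class. Since $\Lambda$ is connected, $(e-e')[C]$ is a combination of star classes for any two of its edges. By the claim, $\Phi_\Lambda(\mu[C])$ is the same for all monomials $\mu$ of degree $n-1$.

Taking $\mu=e^{n-1}$ for $e$ outside $C$ shows that $\Phi_\Lambda(\mu[C])$ is supported on $C$, so it is a multiple of $C$. Now take $\mu=e^{n-1}$ for $e$ in $C$, and choose points $p_0<p_1<\dots<p_n$ in $e$, ordered along $C$. The class $\mu[C]$ is represented by the following loop based at $\{p_1,\dots,p_n\}$. First the particle at $p_n$ travels around $C$ to $p_0$; then every particle advances from $p_{i-1}$ to $p_i$. No marker crosses $p_1$ in the first stage, and in the second stage the markers of one gap do. The multiple is therefore $\eps_e$. Hence $\eps_e$ is constant along every cycle of $\Lambda$, and so on $\Lambda$.
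\end{proof}

\subsection{A Lefschetz formula}
In this subsection the marking need not be symmetric. Fix the positions $y$ of all particles but one, and let $K$ be a component of $\Gamma\setminus y$ containing a vertex. It consists of compact edges together with one half-open edge for each end. Let the remaining particle move in $K$. When it lies on the half-open edge of an end $\xi$, it bounds a gap with a particle of $y$; let $\eps(\xi)$ be the number of markers in this gap.

Choose a maximal tree in $K$. Each edge $e$ outside the tree determines an oriented cycle $C_e$, and we write $C_e\times y$ for the loop in which the free particle traverses it.

\begin{lemma}\label{lem:trace}
The number $r$ of markers in $K$ is
\[
r=\sum_e\Phi_e(C_e\times y)+\sum_\xi\eps(\xi).
\]
\end{lemma}
\begin{proof}
Fix a vertex $t_0$ of $K$. With the free particle at $t_0$, let $c_0$ be a sum of paths in $K$ from $t_0$ to the $r$ markers. For a path $\lambda$ from $t_0$ to $t$, define $c(\lambda)$ by adding to $c_0$ the paths traced by these markers as the particle follows $\lambda$, and subtracting $r\lambda$. The boundary of $c(\lambda)$ is the sum of the markers minus $rt$.

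For each direction $h$ at $t$, let $\theta_h(\lambda)$ be the multiplicity of $c(\lambda)$ close to $t$ in that direction, oriented away from $t$. As no marker lies at $t$, we have $\sum_h\theta_h(\lambda)=r$. For the same reason, the forward and backward multiplicities stay constant when $\lambda$ is extended along an edge.

For a half-edge $h$ at a vertex $v$, put $\theta_h=\theta_h(\lambda_v)$, where $\lambda_v$ is the path to $v$ in the tree. Let $e$ be a compact edge from $v$ to $w$, with half-edges $h$ at $v$ and $h'$ at $w$. Then $\theta_h+\theta_{h'}(\lambda_ve)=r$. If $e$ is in the tree, this says that $\theta_h+\theta_{h'}=r$. Otherwise, $c(\lambda_ve)-c(\lambda_w)$ is a cycle whose coefficient on $e$ is $\Phi_e(C_e\times y)-r$. Since $h'$ is oriented against $e$, we obtain $\theta_h+\theta_{h'}=\Phi_e(C_e\times y)$. Finally, if $h$ leads to an end $\xi$, then $\theta_h=\eps(\xi)$, because $c(\lambda)$ has compact support.

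If $K$ has $k$ vertices, the sum of all the $\theta_h$ is $kr$. Grouping the same sum by edges gives $(k-1)r$ plus the right-hand side of the formula.
\end{proof}

\subsection{Markers in a branch}
\begin{proposition}\label{prop:count}
Let $s$ be a symmetric $m$-marking. For every block $\Lambda$ and vertex $v\in\Lambda$ there is an integer-valued function $g_{v,\Lambda}(p)$, defined for $0\leq p\leq n-1$ if $\Lambda$ is a bridge and for $1\leq p\leq n-1$ if $\Lambda$ is cyclic, with the following properties.
\begin{enumerate}
\item[(a)] Whenever $v$ is occupied and $D(v,\Lambda)$ contains $p$ particles, with $p$ in this range, it contains $g_{v,\Lambda}(p)$ markers.
\item[(b)] If $\Lambda$ is a bridge with endpoints $v$ and $w$, then $g_{v,\Lambda}$ is non-decreasing, and
\[
g_{v,\Lambda}(p)+g_{w,\Lambda}(n-1-p)=m.
\]
\item[(c)] If $\Lambda$ is cyclic, then $g_{v,\Lambda}(p)=m-T_v-\eps_\Lambda(n-1-p)$, where the $T_v$ are non-negative integers satisfying
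\[
\sum_{v\in\Lambda}T_v=m-\eps_\Lambda(n-1+b_\Lambda).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
If $\Lambda$ is a bridge, place a particle in its interior and $p$ others on the side away from $v$. Let $g_{v,\Lambda}(p)$ be the number of markers on that side. This is well defined because both sides are connected. The equation in (b) is immediate, and monotonicity follows by placing all particles on $\Lambda$. Sliding a particle from $v$ into $\Lambda$ gives (a).

If $\Lambda$ is a loop, there are $p+1$ gaps in $D(v,\Lambda)$. So (a) and (c) hold with $T_v=m-n\eps_\Lambda$.

Suppose that $\Lambda$ is any other cyclic block, and write $\eps=\eps_\Lambda$. For $w\in\Lambda$, let $O_w=\Gamma\setminus D(w,\Lambda)$, and fix a maximal tree in $O_w$. Define $T_w$ to be the sum of $\Phi_e(C_e\times y)$ over the edges of $O_w$ outside this tree, where $y$ lies in $D(w,\Lambda)$. Since this branch is connected, $T_w$ does not depend on $y$.

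First let $y$ consist of $n-1$ particles on one edge of $\Lambda$, and let $K$ be the component containing the vertices. There are $n-2$ gaps outside $K$, and $K$ has two ends. It has $b_\Lambda-1$ fundamental cycles in $\Lambda$, each contributing $\eps$ by Lemma \ref{lem:scalar}. Lemma \ref{lem:trace} gives
\[
m-(n-2)\eps=(b_\Lambda-1)\eps+\sum_wT_w+2\eps,
\]
which is the second equation in (c).

Now let $v$ be occupied, with $p\geq1$ particles in $D=D(v,\Lambda)$. Moving particles within $D$ does not change the number of markers in $D$. We may therefore put $p-1$ of them on one edge near $v$, and apply Lemma \ref{lem:trace} to the last. If $\Lambda$ has $d$ half-edges at $v$, then $K$ has $d$ ends and $b_\Lambda-d+1$ fundamental cycles in $\Lambda$. Each of these cycles again contributes $\eps$, since the stationary particles can all be brought onto an edge of $\Lambda$ at $v$ without meeting it. The number of markers in $D$ is therefore
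\[
(p-1)\eps+d\eps+(b_\Lambda-d+1)\eps+\sum_{w\neq v}T_w=m-T_v-\eps(n-1-p).
\]
This proves (a) and (c); the case $p=n-1$ shows that $T_v\geq0$.
\end{proof}

Part (a) yields the \emph{vertex relation}. Suppose that integers $p_\Lambda\geq0$, indexed by the blocks at $v$, have sum $n-1$. If $p_\Lambda\geq1$ for every cyclic block, then
\begin{equation}\label{eq:vertex}
\sum_{\Lambda\ni v}g_{v,\Lambda}(p_\Lambda)=m.
\end{equation}
In general, the sum is at most $m$ after omitting the cyclic blocks with $p_\Lambda=0$.

\section{Divisibility}\label{sec:divisibility}

Once there are enough particles, the relations of the previous section force every gap to carry the same number of markers. This section makes that precise.

\begin{proof}[Proof of Theorem \ref{thm:many}]
Sufficiency is Proposition \ref{prop:fill}. For necessity, let $s$ be a symmetric $m$-marking. If $n=2$, then $\Gamma$ is a tree and $n-\chi=1$, so we may assume $n\geq3$.

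Let $v$ be a vertex with $k_v\geq2$. After placing one particle at $v$ and one in each cyclic branch, we have $q=n-1-\nu(v)\geq1$ left to distribute. We claim that the functions $g_{v,\Lambda}$ are affine, with a common slope $\eps_v$, on the ranges obtained by adding between $0$ and $q$ particles. If $k_v=2$, then one of the blocks is cyclic, so the claim follows from Proposition \ref{prop:count}(c) and \eqref{eq:vertex}. If $k_v\geq3$, move one particle between two branches, storing the unused particles in a third. By \eqref{eq:vertex}, every increment of either function equals the first increment of the other, which proves the claim. Note that $\eps_v=\eps_\Lambda$ for every cyclic block $\Lambda$ at $v$.

Let $\Lambda$ be a bridge whose endpoints $v$ and $w$ are not leaves. Then $g_{v,\Lambda}$ has slope $\eps_v$ on $[0,n-1-\nu(v)]$. By Proposition \ref{prop:count}(b), it has slope $\eps_w$ on $[\nu(w),n-1]$. These ranges share at least two integers because $n\geq N(\Gamma)$. Hence $\eps_v=\eps_w$, and $g_{v,\Lambda}$ is affine throughout. Since $\Gamma$ is connected and is not an interval, the numbers $\eps_v$ and $\eps_\Lambda$ all equal a single integer $\eps$.

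Put $M=m-\eps(n-1)$. If $v$ is not a leaf, write $g_{v,\Lambda}(p)=\eps p+c_{v,\Lambda}$ on the range where we have shown it to be affine. If $v$ is a leaf, put $c_{v,\Lambda}=M$. Then
\[
\sum_{\Lambda\ni v}c_{v,\Lambda}=M\quad\text{for each }v,\qquad
\sum_{v\in\Lambda}(M-c_{v,\Lambda})=M-\eps b_\Lambda\quad\text{for each }\Lambda.
\]
The first equation is \eqref{eq:vertex}. The second is Proposition \ref{prop:count}(c) for a cyclic block, and Proposition \ref{prop:count}(b) for a bridge with no leaf. For a bridge from $v$ to a leaf $w$, we have $g_{w,\Lambda}(n-1)=m$, so $c_{v,\Lambda}=g_{v,\Lambda}(0)=0$, and the equation holds again.

Summing the second equation over all blocks and using the first gives
\[
\sum_v(k_v-1)M=\#\{\text{blocks}\}\cdot M-\eps b.
\]
By \eqref{eq:tree}, we conclude that $M=\eps b$, that is, $m=\eps(n-\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
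The first assertion is Proposition \ref{prop:planar}. Let $\Gamma$ be $3$-connected, simple, and non-planar. Then $H_1(B_2(\Gamma))\cong\Z^b\oplus\Z/2$ by \cite[Theorem 3.16]{KP}; see also \cite{HKRS}. The map $H_1(B_2(\Gamma))\to H_1(\Gamma)$ that sums the paths of the particles is surjective and kills star classes. Comparing ranks shows that star classes are torsion, so every symmetric marking satisfies \eqref{eq:hyp}.

A section with last coordinate $f$ would give the symmetric $2$-marking $\{f(x_1,x_2),f(x_2,x_1)\}$. There is only one block, so every $T_v$ vanishes by \eqref{eq:vertex}. Proposition \ref{prop:count}(c) now says that $b+1$ divides $2$, which is false.
\end{proof}

\section{One marker}\label{sec:one}

The existence half of Theorem \ref{thm:one} was proved in Section \ref{sec:constructions}. For the other half, assume throughout this section that
\[
b\geq2,\qquad n\geq3,\qquad n>\nu(\Gamma),
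\]
and that $f\colon F_n(\Gamma)\to\Gamma$ is a $1$-marking. We will reach a contradiction.

\subsection{Averaging}
Evaluating $f$ on all labelings of an unordered configuration gives a symmetric $n!$-marking. We divide the numbers $g_{v,\Lambda}(p)$, $\eps_\Lambda$, and $T_v$ of this marking by $n!$. The relations of Section \ref{sec:flux} then hold with $m=1$, and $g_{v,\Lambda}(p)$ is the proportion of labelings for which the marker lies in $D(v,\Lambda)$. Two lemmas record the effect of having only one marker.

\begin{lemma}\label{lem:dichotomy}
Every cyclic block $\Lambda$ is of one of the following kinds.
\begin{enumerate}
\item \emph{Inert:} $\eps_\Lambda=0$, and each $g_{v,\Lambda}$ is constant with value $0$ or $1$.
\item \emph{Active:} $b_\Lambda=1$, and $g_{v,\Lambda}(p)=(p+1)/n$ for each $v\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bridges}
At each vertex $v$, at most one bridge $\Lambda$ has $g_{v,\Lambda}(0)>0$.
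\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $v$ lies on an active block. Putting $n-1$ particles in its branch shows that $g_{v,\Lambda}(0)=0$ for every bridge $\Lambda$ at $v$. Putting $n-2$ there and one in the branch of another cyclic block $\Lambda$ shows that $g_{v,\Lambda}(1)\leq1/n$. Hence:
\begin{itemize}
\item[$(*)$] at a vertex $v$ of an active block, every bridge has $g_{v,\Lambda}(0)=0$, and every other cyclic block is inert with $g_{v,\Lambda}=0$.
\end{itemize}

Call a pair $(v,\Lambda)$ \emph{null} if $g_{v,\Lambda}$ vanishes identically. We claim that there are no null pairs. If there are, choose one with $D(v,\Lambda)$ maximal under inclusion. Assign one particle to each cyclic block at $v$ other than $\Lambda$, none to the other bridges, and the rest to $\Lambda$. Since $n>\nu(v)$, relation \eqref{eq:vertex} applies and gives
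\[
1=\sum_{\Lambda'\neq\Lambda\text{ cyclic}}g_{v,\Lambda'}(1)+\sum_{\Lambda'\neq\Lambda\text{ bridge}}g_{v,\Lambda'}(0).
\]
If some $\Lambda'$ were active, the right side would be $2/n$ by $(*)$. So, by the two lemmas, one term equals $1$, and the corresponding function $g_{v,\Lambda'}$ is identically $1$. Then $(w,\Lambda')$ is null for some $w\neq v$. For a bridge this is Proposition \ref{prop:count}(b). For an inert block it is Proposition \ref{prop:count}(c), since the $T_w$ lie in $\{0,1\}$ and have sum $1$. But $D(w,\Lambda')$ contains both $v$ and $D(v,\Lambda)$, contradicting maximality.

As just observed, every inert block belongs to a null pair. So all cyclic blocks are active. There are at least two of them because $b\geq2$, and they are pairwise disjoint by $(*)$. Choose two at minimal distance. They are joined by a path of bridges whose interior vertices lie on no cyclic block. For the $t$th bridge, let $g_t$ and $\bar g_t$ be the functions at its initial and terminal vertices, so that $g_t(p)+\bar g_t(n-1-p)=1$.

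At the first vertex of the path, \eqref{eq:vertex} and $(*)$ give $g_1(p)=p/n$ for $0\leq p\leq n-2$. At an interior vertex, place $p$ particles ahead and $n-1-p$ behind. Then \eqref{eq:vertex} reads $g_{t+1}(p)+c=g_t(p)$, where $c\geq0$ is the contribution of the empty side branches. Taking $p=0$ shows inductively that $c=0$, so $g_t=g_1$ for all $t$. The same argument from the other end gives $\bar g_t(p)=p/n$ for $0\leq p\leq n-2$. Hence
\[
1=g_1(1)+\bar g_1(n-2)=\frac{n-1}{n},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unordered}]
On an interval, take the midpoint of the first two particles. If $n\leq\nu(\Gamma)$, use Proposition \ref{prop:hide}. For the converse, use Theorem \ref{thm:one} if $b\geq2$. If $b\leq1$, then $N(\Gamma)\leq3$ and $n-\chi\geq2$, so Theorem \ref{thm:many} applies.
\end{proof}

\subsection{Counting with labels}
To prove the lemmas, we work with $f$ itself, referring to particles by their labels $1,\dots,n$.

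Let $h$ be a half-edge of a cyclic block. Suppose that particles $i$ and $j$ bound a gap in $e(h)$, with $i$ on the side of $h$. Put $\eps_h(i,j)=1$ if the marker lies in this gap, and $\eps_h(i,j)=0$ otherwise. This is independent of the other particles, since the complement of a closed arc inside $e(h)$ is connected and contains an essential vertex. We call $(i,j)$ a \emph{trap} on $h$ if $\eps_h(i,j)=1$. Every half-edge of $\Lambda$ has exactly $n(n-1)\eps_\Lambda$ traps. No configuration can realize traps in two different gaps. For a sequence of labels, $\eps_h(i_1,\dots,i_r)$ denotes the sum of $\eps_h$ over consecutive pairs.

Let $D$ be a cyclic branch at $v$ whose block is not a loop. Let $D^\circ$ be obtained from $D$ by removing short open initial segments of its half-edges at $v$. Define $\tau_k$ to be the sum of $\Phi_e(C_e\times y)$ over a system of fundamental cycles of $D^\circ$, where particle $k$ moves and the other particles $y$ lie outside $D^\circ$. The set $\Gamma\setminus D^\circ$ is connected and contains the essential vertex $v$, so $\tau_k$ does not depend on $y$. In particular:
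\begin{itemize}
\item[(V)] $\tau_k=0$ if, for some $y$, the marker lies outside the component of $\Gamma\setminus y$ containing $D^\circ$. This happens whenever a half-edge at $v$ has a trap not involving $k$.
\end{itemize}

Now place particle $i$ at $v$ and particle $k$ in $D^\circ$. Arrange any other particles of $D$ in lists $L_h$, possibly empty, on the initial segments of its half-edges $h$. Lemma \ref{lem:trace} gives
\begin{equation}\label{eq:label}
[f\in D]=\tau_k+\sum_h\eps_h(i,L_h,k),
\end{equation}
where the left side is $1$ if the marker lies in $D$ and $0$ otherwise. The branch $D$ contains an essential vertex, so the left side does not depend on how a given set of particles is arranged in $D$.

We also need the following independence property.
\begin{itemize}
\item[(I)] Let an essential vertex $v$ be occupied, and let $D$ be a branch at $v$ that contains a particle or belongs to a bridge. Then $[f\in D]$ does not depend on the positions of the particles outside $D\cup\{v\}$.
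\end{itemize}
For a loop, $[f\in D]$ is a sum of terms $\eps_h$. For other cyclic branches, (I) follows from \eqref{eq:label}. For a bridge, slide the particle at $v$ slightly into $D$; the side containing $v$ is then connected and contains an essential vertex.

\begin{proof}[Proof of Lemma \ref{lem:bridges}]
Suppose that $D$ and $D'$ are the branches of two such bridges. Then $v$ is essential and has a third branch. By (I), there are labels $i$ and $j$ such that the marker lies in $D$ whenever $i$ is at $v$ and $D$ is empty, and in $D'$ whenever $j$ is at $v$ and $D'$ is empty. If $i=j$, put all other particles in the third branch. If $i\neq j$, put $i$ on the first bridge, $j$ on the second, and all other particles in the third branch. In either case, the marker lies in both $D$ and $D'$.
\end{proof}

\subsection{Traps}
The remaining work lies in the following bound.

\begin{lemma}\label{lem:traps}
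If a half-edge of a cyclic block has a trap, then it has at least $n-1$ traps.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dichotomy}]
If $\eps_\Lambda>0$, then $\eps_\Lambda\geq1/n$ by Lemma \ref{lem:traps}. Proposition \ref{prop:count}(c) forces $b_\Lambda=1$, $\eps_\Lambda=1/n$, and $T_v=0$ for all $v$. So $\Lambda$ is active.

If $\eps_\Lambda=0$, there are no traps on $\Lambda$. For a loop, this gives $g_{v,\Lambda}=0$. Otherwise, \eqref{eq:label} says that $[f\in D]=\tau_k$ for every particle $k$ in $D=D(v,\Lambda)$. As $n\geq3$, any two particles can be in $D$ together while $v$ is occupied. So all the $\tau_k$ are equal to the same number, which is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:traps}]
Let $(1,2)$ be a trap on a half-edge $h$ at $v$, with block $\Lambda$ and branch $D$. To obtain $n-1$ traps on $h$, it suffices to find, for each $l\geq3$, a trap on $h$ formed by $l$ with $1$ or $2$. Suppose that there is none for $l=3$. We distinguish three cases.

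\smallskip\noindent\emph{Case 1: $\Lambda$ is not a loop.}
Let $h'\neq h$ be a half-edge of $\Lambda$ at $v$. Apply \eqref{eq:label} with $i=1$ and $k=2$, and with the particles $4,\dots,n$ listed on $h'$. Inserting particle $3$ on $h$ changes the right side by $\eps_h(1,3,2)-\eps_h(1,2)=-1$. Inserting it instead at the front of the list on $h'$ must have the same effect. Hence $(1,r)$ is a trap on $h'$, where $r=4$ if $n\geq4$, and $r=2$ if $n=3$. If $n\geq4$, this trap can be realized together with $(1,2)$ on $h$, which is impossible.

So $n=3$, and $(1,2)$ is a trap on every half-edge of $\Lambda$ at $v$. If these half-edges have at least two traps each, the lemma holds. Otherwise $(1,2)$ is the only trap on each of them. We have $\tau_3=0$ by (V). Then \eqref{eq:label}, with $i=2$ and $k=3$, shows that the marker is outside $D$ when $2$ is at $v$ and the other particles are in $D$. Hence $\tau_1=0$ by (V). Now \eqref{eq:label}, with $i=3$ and $k=1$, shows that the marker is outside $D$ when $3$ is at $v$ and the other particles are in $D$. This contradicts the trap $(1,2)$.

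\smallskip\noindent\emph{Case 2: $\Lambda$ is a loop and $n\geq\nu(v)+2$.}
Since $b\geq2$, there is another branch at $v$. Put $1$ at $v$, put $2$ and $3$ on the loop, and put the remaining particles outside the loop so that every cyclic branch is occupied. If $2$ comes first along $h$, the marker is in the loop. By (I), applied to the other branches, it is also in the loop if $3$ comes first. So one of $(1,3)$, $(3,2)$, and $(2,1)$ is a trap on $h$. The first two are excluded by assumption. The third can be realized together with $(1,2)$, by placing $1$ at $v$ and $2$ alone on the loop. This is a contradiction.

\smallskip\noindent\emph{Case 3: $\Lambda$ is a loop and $n=\nu(v)+1$.}
Let $D'$ be another cyclic branch at $v$, and place the particles $4,\dots,n$ one in each of the remaining cyclic branches. For $i,j\in\{1,2,3\}$, let $\gamma(i,j)$ be the value of $[f\in D]$ when $i$ is at $v$ and $j$ is alone in $D$. Define $\gamma'(i,j)$ in the same way for $D'$. Since $\Lambda$ is a loop, $\gamma(i,j)=\eps_h(i,j)+\eps_h(j,i)$. Thus $\gamma$ is symmetric, with $\gamma(1,2)=1$ and $\gamma(1,3)=\gamma(2,3)=0$.

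Whichever of $1,2,3$ is at $v$, the other two can be placed in $D\cup D'$ so that $1$ and $2$ trap the marker in $D$. By (I), the marker is never in a branch other than $D$ and $D'$ in these configurations. It follows that $\gamma(i,j)+\gamma'(i,k)=1$ whenever $\{i,j,k\}=\{1,2,3\}$. Therefore
\[
\gamma'(1,3)=\gamma'(2,3)=0,\qquad\gamma'(1,2)=\gamma'(2,1)=\gamma'(3,1)=\gamma'(3,2)=1.
\]
As $\gamma'$ is not symmetric, the block of $D'$ is not a loop, and \eqref{eq:label} applies to $D'$. There $\tau_3=0$ by (V), so neither $(1,3)$ nor $(2,3)$ is a trap on any half-edge $h'$ of $D'$ at $v$.

Put $1$ at $v$ and both $2$ and $3$ in $D'$, and evaluate \eqref{eq:label} in two ways. With $k=2$ and particle $3$ on $h'$, the value is $1-\eps_{h'}(1,2)+\eps_{h'}(3,2)$. With $k=3$ and particle $2$ on $h'$, it is $\eps_{h'}(1,2)$. Equating these gives $1+\eps_{h'}(3,2)=2\eps_{h'}(1,2)$, so $(3,2)$ is a trap on every $h'$. Exchanging the roles of $1$ and $2$ shows that $(3,1)$ is also a trap on every $h'$. Placing $3$ at $v$, and $1$ and $2$ on different half-edges of $D'$, realizes two traps at once. This contradiction completes the proof.
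\end{proof}

\end{document}
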